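\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\pr}{\partial}

\title{\bf On a Gauss-Givental Representation\\ of Affine Toda Wave Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We extend the Gauss-Givental integral representation of the open Toda wave
function to all affine Kac-Moody algebras, twisted or not. Every reduced word
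defines an integral over totally positive unipotent elements. We prove that
these integrals converge uniformly, at a power rate in the length of the word,
to the solution of the non-stationary Toda equation with plane wave
asymptotics. When the level tends slowly to zero, the same integrals give the
ground state of the periodic Toda chain of any type. Finally we show that no
positive integral representation of this form exists in indefinite type.
\end{abstract}

\section{Introduction}

In 1996 Givental \cite{Gi} (see also \cite{JK}) wrote the wave function of the
$N$ particle open Toda chain as an integral over triangular arrays $T_{k,i}$
with top row $T_{N,i}=x_i$. For $\hbar=1$ and zero spectral parameters his
formula reads
\begin{equation}\label{giv}
\Psi(x)=\int\exp\Big\{-\sum_{k=1}^{N-1}\sum_{i=1}^k
\big(e^{T_{k+1,i}-T_{k,i}}+e^{T_{k,i}-T_{k+1,i+1}}\big)\Big\}
\prod_{k=1}^{N-1}\prod_{i=1}^k dT_{k,i}.
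\end{equation}
Gerasimov, Kharchev, Lebedev and Oblezin \cite{GKLO} identified it with a
pairing of two Whittaker vectors of $\mathfrak{gl}(N)$, realized on totally
positive unipotent matrices. Their theorem has been extended to the classical
groups \cite{GLO}, and to all semisimple groups by Rietsch \cite{Ri} and, with
arbitrary spectral parameters, by Lam \cite{La} and Chhaibi \cite{Ch1}. The
open $BC$ chain was treated recently in \cite{BDK}.

Less is known for infinite-dimensional algebras. Affine Whittaker functions
were studied algebraically in \cite{Et}, \cite{BE}, and the eigenfunctions of
the periodic chain of type $A$ have Mellin-Barnes representations \cite{KL}.
In \cite[Section 5]{GKLO} an analog of (\ref{giv}) for the loop group is
proposed, but only as a formal expression. The closest result we know is due
to Bougerol and Defosseux \cite{BD}, who treat the piecewise linear (zero
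temperature) version of the problem for $A_1^{(1)}$. We are not aware of a
proved Givental type formula for any infinite-dimensional Kac-Moody algebra.

Here we determine for which symmetrizable Kac-Moody algebras such a formula
holds. Let $\mathfrak g$ have Cartan subalgebra $\mathfrak h$ and simple roots
$\al_i$, $i\in I$. Its Toda Hamiltonian is
\begin{equation}
H=-\frac12\Delta_{\mathfrak h}+\sum_{i\in I}d_ie^{-\al_i(x)},
\qquad d_i=\frac{(\al_i,\al_i)}2 .
\end{equation}
Fix $\la\in\mathfrak h^*$ and put $\xi_i=\al_i(x)$. For
$\Psi=e^{\la(x)}\Phi(\xi)$ the equation $H\Psi=-\frac12(\la,\la)\Psi$ becomes
$\TT_\la\Phi=0$, where
\begin{equation}\label{toda}
\TT_\la=\frac12\sum_{i,j}(\al_i,\al_j)\frac{\pr^2}{\pr\xi_i\pr\xi_j}
+\sum_i(\la,\al_i)\frac{\pr}{\pr\xi_i}-V(\xi),\qquad
V(\xi)=\sum_id_ie^{-\xi_i}.
\end{equation}
For affine $\mathfrak g$ and nonzero level this is a heat equation, the
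non-stationary Toda equation. To a reduced word $\ii=(i_1,\ldots,i_m)$ we
attach the integral
\begin{equation}\label{int}
\Phi_\ii(\xi)=\int_{\RR_{>0}^m}\exp\Big\{-\sum_{k=1}^m\ga_k
-\sum_{i\in I}e^{-\xi_i}\,Y_i^{(m)}(\ga)\Big\}
\prod_{k=1}^m\frac{\ga_k^{\theta_k}}{\Gamma(\theta_k)}\frac{d\ga_k}{\ga_k}.
\end{equation}
Here $\theta_k=\la(s_{i_1}\cdots s_{i_{k-1}}h_{i_k})$, the $h_i$ are the simple
coroots, and the $Y_i^{(m)}$ are the Laurent polynomials (\ref{Y}) below. In
finite type a reduced word of the longest element gives the known formula. We
prove the following.
\begin{enumerate}
\item For every affine $\mathfrak g$ and every regular dominant $\la$, the
equation $\TT_\la\Phi=0$ has a unique bounded solution tending to $1$ deep in
the Weyl chamber, and $0\le\Phi_\ii-\Phi\le Cm^{-c}$ for \emph{all} reduced
words of length $m$ (Theorem \ref{main}). For other real $\la$ there is no
nonzero bounded solution.
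\item If the level tends slowly to zero as $m\to\infty$, the integrals
(\ref{int}) converge, after normalization, to the ground state of the periodic
Toda chain attached to $\mathfrak g$ (Theorem \ref{per}).
\item For indefinite $\mathfrak g$ the Toda equation has no positive solution
of at most exponential growth (Theorem \ref{nogo}).
\end{enumerate}

Let us explain the difficulty. An affine Weyl group has no longest element, and
even an infinite reduced word misses all imaginary roots and infinitely many
real ones. The integral (\ref{int}) solves the Toda equation only up to an
error term, which we compute by writing $\TT_\la$ applied to the integrand as a
total derivative plus a remainder, in the spirit of \cite{Gi}. The new point is
that the same remainder also bounds from below the growth of $Y_i^{(m)}$ in
$m$. In affine type this forces it to vanish in the limit.

In Section 2 we define $Y_i^{(m)}$ and list their properties. Section 3
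contains the computation of the error term and the main theorem, which is
proved in Section 4 by induction over the length. Section 5 deals with the
periodic chain and with indefinite type, and Section 6 with what remains open.
The algebraic proofs are in Appendix A and the zero level limit is in
Appendix B.

\section{Gauss decomposition and the Chevalley generators}

Let $A=(a_{ij})_{i,j\in I}$ be an indecomposable symmetrizable generalized
Cartan matrix, and $\mathfrak g$ the real Kac-Moody algebra with generators
$e_i,f_i,h_i$ \cite{Kac}. Our conventions are $\al_j(h_i)=a_{ij}$ and
$(\al_i,\al_j)=d_ia_{ij}$ with $d_i>0$. We write $\la_i=\la(h_i)$, so that
$(\la,\al_i)=d_i\la_i$.

Fix a finite or infinite reduced word $(i_1,i_2,\ldots)$ and put
\begin{equation}
w_k=s_{i_1}\cdots s_{i_k},\qquad \beta_k^\vee=w_{k-1}h_{i_k},\qquad
X_m=e^{\ga_1e_{i_1}}\cdots e^{\ga_me_{i_m}},\qquad\ga_k>0 .
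\end{equation}
The $\beta_k^\vee$ are distinct positive real coroots. For $i\in I$ consider
the irreducible module with fundamental highest weight $\Lambda_i$, highest
vector $v_0$, and contravariant form normalized by $\langle v_0,v_0\rangle=1$.
Put $n_k=\Lambda_i(\beta_k^\vee)$ and $v_k=f_{i_k}^{n_k}v_{k-1}/n_k!$. This is
an extremal vector of weight $w_k^{-1}\Lambda_i$. Define
\begin{equation}\label{Y}
Y_i^{(m)}=\frac{\langle f_iv_0,X_mv_m\rangle}{\langle v_0,X_mv_m\rangle},\qquad
R_{ij}^{(m)}=\frac{\langle f_iv_0,X_mf_jv_m\rangle}{\langle v_0,X_mv_m\rangle},
\qquad R_i^{(m)}=\sum_j\frac{d_j}{d_i}R_{ij}^{(m)} .
\end{equation}
In particular $Y_i^{(0)}=0$ and $R_{ij}^{(0)}=\delta_{ij}$.

In group terms, multiply $X_m$ on the right by a lift of $w_m^{-1}$ and take
the Gauss decomposition. Then $Y_i^{(m)}$ is the coefficient of $f_i$ in the
lower unipotent factor. So the exponential in (\ref{int}) is a product of two
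unipotent characters, which play the role of the two Whittaker vectors of
\cite{GKLO}. Such ratios of minors come from the twist map of \cite{BZ} and the
potential of \cite{BK}; see \cite{Na} for Kac-Moody Schubert cells. We shall
use only the definition (\ref{Y}).

Introduce the first order operators
\begin{equation}
D_k=\ga_k\frac{\pr}{\pr\ga_k},\qquad L_k=D_k+\sum_{l>k}a_{i_ki_l}D_l,\qquad
\DD=\sum_k\al_{i_k}D_k .
\end{equation}

\begin{prop}\label{alg}
\begin{enumerate}
\item[(a)] $\langle v_0,X_mv_m\rangle=\prod_{k\le m}\ga_k^{n_k}$. The functions
$Y_i^{(m)}$ and $R_{ij}^{(m)}$ are Laurent polynomials with nonnegative
coefficients.
\item[(b)] $\DD Y_i^{(m)}=-\al_iY_i^{(m)}$.
\item[(c)] $\sum_{k:\,i_k=j}\ga_kL_kY_i^{(m)}=R_{ij}^{(m)}-\delta_{ij}$.
\item[(d)] If $j=i_{m+1}$, then
$Y_i^{(m+1)}\ge Y_i^{(m)}+R_{ij}^{(m)}/\ga_{m+1}$, and
$R_{il}^{(m+1)}\ge R_{il}^{(m)}$ for all $l\ne j$.
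\end{enumerate}
\end{prop}
Appendix A contains the proof. Note that (b) and (c) remain true if the
operators are formed with a longer initial segment of the word, since
$D_lY_i^{(m)}=0$ for $l>m$.

For $\mathfrak{sl}(3)$ and the word $(1,2,1)$ one has $Y_1^{(3)}=1/\ga_1$ and
$Y_2^{(3)}=1/\ga_2+\ga_1/(\ga_2\ga_3)$. The substitution
\[
\ga_1=e^{x_2-T_{2,2}},\quad\ga_2=e^{x_1-T_{2,1}},\quad\ga_3=e^{T_{2,1}-T_{1,1}},
\quad\xi_1=x_3-x_2,\quad\xi_2=x_2-x_1
\]
turns the exponent of (\ref{int}) into that of (\ref{giv}). For $A_1^{(1)}$ and
the word $(1,0,1,0,\ldots)$ one has $\theta_k=k\la_1+(k-1)\la_0$ and
\[
Y_1^{(m)}=\frac1{\ga_1}\quad(m\ge1),\qquad Y_0^{(2)}=\frac1{\ga_2},\qquad
Y_0^{(3)}=\frac1{\ga_2}\Big(1+\frac{\ga_1}{\ga_3}\Big)^2 .
\]

\section{Integral representation of the wave function}

\subsection{The wave function}

Let $A$ be affine. The matrix $(\al_i,\al_j)$ is positive semidefinite, so there
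is a Brownian motion $\zeta(s)$ in $\RR^I$, started at $0$, with this covariance
and with drift $(d_i\la_i)_{i\in I}$. Write $z_i=e^{-\xi_i}$. We call
\emph{wave function} a bounded $C^2$ solution of $\TT_\la\Phi=0$ which tends to
$1$ as $\min_i\xi_i\to+\infty$. The next lemma is the Feynman-Kac argument used
in finite type by Baudoin and O'Connell \cite{BO}.

\begin{lem}\label{uniq}
If all $\la_i>0$, a wave function is necessarily equal to
\begin{equation}\label{FK}
\Phi(\xi)=\EE\exp\Big\{-\sum_iz_i\,d_i\int_0^\infty e^{-\zeta_i(s)}ds\Big\}.
\end{equation}
If some $\la_i\le0$, every bounded $C^2$ solution vanishes.
\end{lem}
\begin{proof}
By It\^o's formula, $\exp\{-\int_0^tV(\xi+\zeta(s))ds\}\,\Phi(\xi+\zeta(t))$ is
a bounded local martingale, so its mean is $\Phi(\xi)$. Let $t\to\infty$. In the
first case all $\zeta_i(t)\to+\infty$. In the second case the integral of $V$
diverges almost surely.
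\end{proof}

\subsection{The integrals in Gauss-Givental parameterization}

Now let $A$ be of any type and let all $\la_i>0$. Then
$\theta_k=\la(\beta_k^\vee)>0$. Following \cite{Ch2}, we regard the $\ga_k$ as
independent random variables with densities
$\ga^{\theta_k-1}e^{-\ga}/\Gamma(\theta_k)$. Thus (\ref{int}) is
$\Phi_\ii=\EE\,e^{-z\cdot Y^{(m)}}$. Put
$\mathcal B=\sum_kd_{i_k}\ga_kL_k$. Proposition \ref{alg}(c) gives
\begin{equation}\label{BY}
\mathcal BY_i^{(m)}=d_i\big(R_i^{(m)}-1\big).
\end{equation}

\begin{prop}\label{ibp}
Let $\phi(\ga_1,\ldots,\ga_m)$ be smooth. Suppose that $\phi$, $D_k\phi$ and
$D_kD_l\phi$ are integrable after multiplication by $1+\ga_1+\cdots+\ga_m$.
Then
\begin{equation}
\EE\Big[\frac12(\DD,\DD)\phi+(\la,\DD)\phi\Big]=\EE[\mathcal B\phi].
\end{equation}
\end{prop}
\begin{proof}
Integration by parts in $\ga_k$ gives
$\EE[D_kL_k\phi+\theta_kL_k\phi]=\EE[\ga_kL_k\phi]$. Multiply by $d_{i_k}$ and
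sum over $k$. On the left we have
\[
\sum_kd_{i_k}D_kL_k=\sum_kd_{i_k}D_k^2+\sum_{k<l}(\al_{i_k},\al_{i_l})D_kD_l
=\frac12(\DD,\DD).
\]
Next, $w_{l-1}^{-1}\la=\la-\sum_{k<l}\theta_k\al_{i_k}$ and
$(w_{l-1}^{-1}\la,\al_{i_l})=d_{i_l}\theta_l$. Hence
\[
\sum_kd_{i_k}\theta_kL_k
=\sum_l\Big(d_{i_l}\theta_l+\sum_{k<l}\theta_k(\al_{i_k},\al_{i_l})\Big)D_l
=(\la,\DD).\qedhere
\]
\end{proof}

By Proposition \ref{alg}(a), $|D_kY_i^{(m)}|$ and $|D_kD_lY_i^{(m)}|$ are at
most a constant, depending on the word, times $Y_i^{(m)}$. So we may take
$\phi=e^{-z\cdot Y^{(m)}}$. On this function $\DD$ acts as
$\sum_i\al_i\,\pr/\pr\xi_i$, by Proposition \ref{alg}(b). Using (\ref{BY}) we
obtain the error term.

\begin{cor}
For every reduced word,
\begin{equation}\label{err}
\TT_\la\Phi_\ii=-\sum_id_iz_i\,\EE\big[R_i^{(m)}e^{-z\cdot Y^{(m)}}\big].
\end{equation}
\end{cor}
If $A$ is of finite type and $w_m$ is the longest element, then all $f_jv_m=0$
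and the right side vanishes. This recovers the theorems of \cite{GKLO},
\cite{La}, \cite{Ch1} for the quadratic Hamiltonian and regular dominant $\la$.
Our main result is the affine case.

\begin{te}\label{main}
Let $A$ be any affine Cartan matrix and let all $\la_i>0$. Put
$\la^*=\max_i\la_i$ and $a=\frac12\min(1,\min_i\la_i)$.
\begin{enumerate}
\item[(i)] Along every infinite reduced word, $Y_i^{(m)}$ increases almost
surely to a finite limit $Y_i^{(\infty)}$. The function
$\Phi=\EE\,e^{-z\cdot Y^{(\infty)}}$ is the unique wave function. In particular
it does not depend on the word.
\item[(ii)] There is a constant $C_0$, depending only on $A$, such that for
every reduced word $\ii$ of length $m\ge1$ and all $\xi\in\RR^I$
\begin{equation}\label{rate}
0\le\Phi_\ii(\xi)-\Phi(\xi)\le\frac{C_0(1+\la^*)}{a^2}\,m^{-c},\qquad
c=\frac{a^3}{C_0\la^*}.
\end{equation}
\end{enumerate}
\end{te}

\subsection{Connection with Brownian functionals}

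Both (\ref{FK}) and the formula of Theorem \ref{main} are Laplace transforms in
$z$. Comparing them gives an affine version of the identities of Dufresne and
Chhaibi \cite{Ch2}.
\begin{cor}
For every infinite reduced word, the vector $(Y_i^{(\infty)})_{i\in I}$ has the
same law as $\big(d_i\int_0^\infty e^{-\zeta_i(s)}ds\big)_{i\in I}$.
\end{cor}

\section{Induction over the length}

In this section $A$ is affine and $C$ denotes constants depending only on $A$.
An infinite Weyl group has no maximal element, so every reduced word extends to
an infinite one. We fix an infinite reduced word.

\subsection{Recursive inequality}

The assumption on the type enters the convergence proof through the next lemma.
\begin{lem}\label{step}
There is an integer $p$, depending only on $A$, such that
\begin{equation}\label{grow}
Y_i^{(m+p)}\ge Y_i^{(m)}+\frac{R_i^{(m)}}{G_m},\qquad
G_m=\frac{\max_jd_j}{\min_jd_j}\,(\ga_{m+1}+\cdots+\ga_{m+p}),
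\end{equation}
for all $m\ge0$. Moreover $g_m:=\EE G_m\le C\la^*(m+1)$.
\end{lem}
\begin{proof}
Every proper subset of the simple reflections generates a finite group. Hence
for some $p$, any $p$ consecutive letters of a reduced word include all of $I$.
Let $k$ be the first position after $m$ with $i_k=j$. By Proposition
\ref{alg}(d), $R_{ij}^{(k-1)}\ge R_{ij}^{(m)}$, and so
\[
Y_i^{(k)}-Y_i^{(k-1)}\ge R_{ij}^{(m)}/\ga_k\ge(d_j/d_i)R_{ij}^{(m)}/G_m .
\]
All other increments are nonnegative. Summing over $j$ gives (\ref{grow}).

For a real root $\beta$ the integers $\al_j(\beta^\vee)$ and $\beta(h_j)$ vanish
together, and their product is at most $4$ by the Cauchy-Schwarz inequality. So
a simple reflection changes the height of a real coroot by at most $4$.
Therefore $\theta_k\le4k\la^*$.
\end{proof}

Taking $m=0$ in (\ref{grow}) we see that
\begin{equation}\label{low}
Y_i^{(m)}\ge1/G_0\qquad\text{for }m\ge p .
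\end{equation}

\subsection{Decay of the error term}

Fix $i\in I$ and $m'\ge m\ge p$. Abbreviate $Y=Y_i^{(m)}$, $Y'=Y_i^{(m')}$,
$R=R_i^{(m)}$, $R'=R_i^{(m')}$, and put $r=Y/Y'\in(0,1]$. Let
$\mathcal D=y\pr_y+y'\pr_{y'}$. On a function $F(Y,Y')$ the operator $\DD$ acts
as $-\al_i\mathcal D$. So Proposition \ref{ibp} and (\ref{BY}) give
\begin{equation}\label{stein}
\EE\big[(\la_i\mathcal D-\mathcal D^2)F\big]
=\EE\big[(1-R)\,\pr_yF+(1-R')\,\pr_{y'}F\big],
\end{equation}
whenever the integrability condition of that proposition holds.

\begin{lem}\label{mom}
If $0<s<\min(1,\la_i)$, then $(\la_i-s)\EE Y^s\le\EE G_0^{1-s}<\infty$.
\end{lem}
\begin{proof}
Take $F=(y/(1+\sigma y))^s$ with $\sigma>0$. This function is bounded together
with $\mathcal DF$ and $\mathcal D^2F$. One has
\[
\mathcal DF=\frac{sF}{1+\sigma y},\qquad\mathcal D^2F\le s\,\mathcal DF,\qquad
0\le\pr_yF\le sy^{s-1}.
\]
Since $R\ge0$, (\ref{stein}) gives
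$(\la_i-s)\EE[\mathcal DF]\le s\,\EE Y^{s-1}$. Let $\sigma\to0$, and use Fatou's
lemma and (\ref{low}).
\end{proof}

Apply the lemma with some $s>a$. H\"older's inequality then shows that
$\EE[\ga_kY^a]<\infty$. Hence (\ref{stein}) holds for $F=y^a$ and for
$F=y^{1+a}/y'$. Each term in it is separately integrable, because by (\ref{BY})
$|1-R|$ is at most a constant times $Y\sum_{k\le m}\ga_k$, and likewise for
$R'$. The choice $F=y^a$ gives
\begin{equation}\label{b}
b_m:=\EE[RY^{a-1}]=\EE Y^{a-1}-(\la_i-a)\,\EE Y^a .
\end{equation}
Thus $b_m\ge0$, and
\begin{equation}\label{db}
b_m-b_{m'}=\EE\big[Y^{a-1}-Y'^{\,a-1}\big]+(\la_i-a)\,\EE\big[Y'^{\,a}-Y^a\big]\ge0 .
\end{equation}

\begin{prop}\label{decay}
For $m\ge p$ one has $b_m\le C(1+\la^*)m^{-c}$ with $c=a^3/(C\la^*)$.
\end{prop}
\begin{proof}
Take $m'=m+p$. For $F=y^{1+a}/y'$ the identity (\ref{stein}) reads
\[
a(\la_i-a)\,\EE[Y^ar]=(1+a)\,\EE[(1-R)Y^{a-1}r]-\EE[(1-R')Y^{a-1}r^2].
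\]
By (\ref{b}) the left side is at most $a\,\EE Y^{a-1}-ab_m$. On the right we
drop the nonnegative term containing $R'$. Since
$a-(1+a)r+r^2=(1-r)(a-r)\le a(1-r)$, we get
\begin{equation}\label{key}
a\,b_m\le(1+a)\,\EE[Y^aR/Y']+a\,\EE[Y^{a-1}(1-r)].
\end{equation}

Put $\varrho=R/Y$. By (\ref{grow}),
\[
\frac R{Y'}\le\frac{\varrho\,G_m}{G_m+\varrho},\qquad
1-r\ge\frac{\varrho}{G_m+\varrho}.
\]
The variable $G_m$ is independent of $(Y,R)$. The first bound is concave in
$G_m$ and the second is convex. Jensen's inequality, used twice, gives
\[
\EE[Y^aR/Y']\le\EE\Big[Y^a\frac{\varrho\,g_m}{g_m+\varrho}\Big]
\le g_m\,\EE[Y^a(1-r)].
\]

On the other hand $1-r^{1-a}\ge(1-a)(1-r)$ and $r^{-a}-1\ge a(1-r)$. Both $1-a$
and $\la_i-a$ are at least $a$. So (\ref{db}) implies
\[
b_m-b_{m+p}\ge a\,\EE[Y^{a-1}(1-r)]+a^2\,\EE[Y^a(1-r)].
\]
Combining the last two displays with (\ref{key}), we find
\[
b_m\le\Big(\frac{2g_m}{a^3}+\frac1a\Big)(b_m-b_{m+p})\le Km\,(b_m-b_{m+p}),
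\qquad K=\frac{C\la^*}{a^3}\ge1 .
\]
Put $c=1/(Kp)$. Then $b_{(n+1)p}\le(1-c/n)\,b_{np}$ for $n\ge1$, whence
$b_{np}\le b_p\,n^{-c}$. Finally $b_m$ is nonincreasing, and
$b_p\le\EE G_0^{1-a}\le1+g_0$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{main}]
The sequence $Y_i^{(m)}$ is nondecreasing, and its limit is almost surely finite
by Lemma \ref{mom}. So $\Phi=\EE\,e^{-z\cdot Y^{(\infty)}}$ is bounded and tends
to $1$ as $z\to0$. Let $\Phi_m$ be the integral (\ref{int}) for the first $m$
letters. Each $\xi$-derivative of $e^{-z\cdot y}$ is a bounded continuous
function of the products $z_iy_i$. Hence $\Phi$ is smooth, and $\Phi_m\to\Phi$
with all derivatives.

Since $ze^{-zy}\le z^ay^{a-1}$, the $i$-th term of (\ref{err}) is at most
$d_iz_i^ab_m$, where $b_m$ is formed with the index $i$. It tends to zero by
Proposition \ref{decay}. Thus $\TT_\la\Phi=0$, and Lemma \ref{uniq} completes
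the proof of (i).

For (ii), integrate the inequality $1/y\le y^{a-1}+y^{a-2}$ from $Y$ to $Y'$ and
use (\ref{db}). This gives
\begin{equation}\label{log}
\EE\log\big(Y_i^{(m')}/Y_i^{(m)}\big)\le a^{-2}b_m\qquad(m'\ge m\ge p).
\end{equation}
The function $e^{-z\cdot y}$ is decreasing and $1$-Lipschitz in each $\log y_i$.
Letting $m'\to\infty$ and using Proposition \ref{decay}, we obtain (\ref{rate})
for $m\ge p$. For $m<p$ it is enough to enlarge $C_0$.
\end{proof}

The power rate also gives oscillating wave functions. Let
$\delta=\sum_i\delta_i\al_i$ be the null root. We call $(\la,\delta)$ the level
of $\la$.

\begin{prop}\label{cplx}
Let all $\la_i>0$. Let $\eta\in\mathfrak h^*$ have level zero, with
$|\eta|=\max_i|\eta(h_i)|$ small enough in terms of $\la$ and $A$. Along any
infinite reduced word, the integrals (\ref{int}) with parameter
$\la+\imath\eta$ converge uniformly to a bounded solution of
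$\TT_{\la+\imath\eta}\Phi=0$ which tends to $1$ as $\min_i\xi_i\to+\infty$.
\end{prop}
\begin{proof}
Put $\eta_k=\eta(\beta_k^\vee)$. The $m$-th integral is
$\EE[\Xi_me^{-z\cdot Y^{(m)}}]$, where
\[
\Xi_m=\prod_{k\le m}\ga_k^{\imath\eta_k}\,
\frac{\Gamma(\theta_k)}{\Gamma(\theta_k+\imath\eta_k)}
\]
is a product of independent factors of mean one. The real coroots fall into
finitely many classes modulo the center. So $|\eta_k|\le C|\eta|$, and only
$O(n)$ of the $\beta_k^\vee$ have height at most $n$. The product formula for
$\Gamma$ gives
\[
\log|\Xi_m|\le\frac12\sum_{k\le m}\eta_k^2\,(\theta_k^{-1}+\theta_k^{-2})
\le C_\la|\eta|^2\log(m+1).
\]
Every $\xi$-derivative of $e^{-z\cdot y}$ is Lipschitz in $\log y$, uniformly in
$z$. By (\ref{log}), for $m\le m'\le2m$ the $m$-th and $m'$-th integrals differ
by $O(m^{C_\la|\eta|^2-c})$, and so does each derivative. If
$C_\la|\eta|^2<c$, these bounds are summable over $m=2^n$. The proof of
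(\ref{err}) is valid for complex $\theta_k$ with positive real parts, and the
error term is $O(|\Xi_m|\,b_m)$, which tends to zero. The behavior at infinity
follows from uniform convergence.
\end{proof}

\section{On the periodic Toda chain and indefinite type}

Let $A$ be affine and put
$\mathfrak a=\{y\in\RR^I:\sum_i\delta_iy_i=0\}$. The second order part of
(\ref{toda}) equals $\frac12\Delta_{\mathfrak a}$ for a Euclidean structure on
$\mathfrak a$. The periodic Toda Hamiltonian with coupling $e^{-t}$ is
\begin{equation}
H_t=-\frac12\Delta_{\mathfrak a}+e^{-t}V(y).
\end{equation}
For $A_{N-1}^{(1)}$ this is the $N$ particle periodic chain with the center of
mass removed. Since $V\to\infty$ on $\mathfrak a$, the spectrum is discrete.
The lowest eigenvalue is simple and has a positive eigenfunction $\psi_t$ of
norm one \cite[Section XIII.12]{RS}.

Choose $\la$ with $(\la,\al_i)=1$ for all $i$, and write
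$\mathbf 1=(1,\ldots,1)$.

\begin{te}\label{per}
Let $\ka_m>0$ satisfy $\ka_m\to0$ and $\ka_m^3\log m\to\infty$. For each $m$
choose any reduced word of length $m$, and let $\Phi_m$ be the integral
(\ref{int}) with parameter $\ka_m\la$. Then for every $t\in\RR$
\begin{equation}
\lim_{m\to\infty}\frac{\Phi_m(y+t\mathbf 1)}{\Phi_m(t\mathbf 1)}
=\frac{\psi_t(y)}{\psi_t(0)},
\end{equation}
locally uniformly in $y\in\mathfrak a$.
\end{te}
We prove this in Appendix B. The theorem represents a periodic wave function by
integrals over larger and larger cells of the positive part of the loop group,
as anticipated in \cite{GKLO}. The integrals differ from the formal ones written
there, which are built from the Baxter kernel of type $A$.

It remains to see whether Theorem \ref{main} extends beyond affine type. The
obstruction turns out to lie in the equation itself.

\begin{te}\label{nogo}
Suppose that $A$ is indefinite and $\la$ is any real weight, or that $A$ is
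affine and $(\la,\delta)\le0$. If $\Phi$ is a $C^2$ solution of
$\TT_\la\Phi=0$ with $0\le\Phi(\xi)\le Me^{M|\xi|}$ for some $M$, then
$\Phi=0$. In particular no solution has the form $\int e^{-z\cdot y}\,d\nu(y)$
with $\nu$ a nonzero finite positive measure on $\RR_{\ge0}^I$.
\end{te}
\begin{proof}
There is $\mu=\sum_i\mu_i\al_i$ with all $\mu_i>M+1$ and
$\frac12(\mu,\mu)+(\la,\mu)\le0$. In the affine case take a large multiple of
$\delta$. In the indefinite case there is a vector with positive coordinates
and negative scalar products with all $\al_i$ \cite[Theorem 4.3]{Kac}, and we
take a large multiple of it. For $\sigma>0$ put
\[
\phi=\prod_iz_i^{\mu_i}(1+\sigma z_i)^{-2\mu_i},\qquad
\tau_i=\frac{\sigma z_i}{1+\sigma z_i}\in(0,1).
\]
Then $\pr_{\xi_i}\log\phi=-\mu_i+2\mu_i\tau_i$ and
$\pr_{\xi_i}\tau_i=-\tau_i(1-\tau_i)$. So the formal adjoint of $\TT_\la$
satisfies
\[
\frac{\TT_\la^*\phi}{\phi}\le\frac12(\mu,\mu)+(\la,\mu)+C'\sum_i\tau_i-V
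\le\sum_i(C'\sigma-d_i)z_i ,
\]
with $C'$ independent of $\sigma$. For small $\sigma$ this is negative
everywhere. The function $\phi$, its derivatives and $V\phi$ are
$O(e^{-\sum_i(\mu_i-1)|\xi_i|})$. Integrating by parts with a cutoff
$\chi(\xi/n)$ and letting $n\to\infty$, we get $\int\Phi\,\TT_\la^*\phi=0$.
Hence $\Phi=0$.
\end{proof}

\section{Conclusions}

Among indecomposable symmetrizable Kac-Moody algebras, a Gauss-Givental
representation with positive integrand exists exactly in finite and affine
type. In affine type it holds for every infinite reduced word, and for every
real spectral parameter that admits a nonzero bounded solution.

Several questions are left open. We have treated only the quadratic
Hamiltonian. Proposition \ref{cplx} covers complex parameters only near the
real chamber and at real level, and we have not proved an analytic continuation
to all parameters of positive level. For the periodic chain we obtain the
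ground state but not the excited states, and we do not know whether one may put
$\ka_m=0$ in Theorem \ref{per} after cancelling the Gamma factors. Finally, we
have made no attempt to find the best exponent in (\ref{rate}).

\appendix

\section{Appendix A}

Here we prove Proposition \ref{alg}.

\subsection{Positivity}

We claim that $\langle v_0,uv_0\rangle\ge0$ for every monomial $u$ in the $e_j$
and $f_j$. Suppose first that $A$ is symmetric with off-diagonal entries $0$ or
$-1$. Lusztig's theorem \cite[Theorem 22.1.7]{Lu}, specialized to $q=1$, states
that the generators act on the canonical basis of an integrable highest weight
module by matrices with nonnegative entries. This basis consists of weight
vectors and contains $v_0$, so the claim follows.

In general we use a variant of Lusztig's folding. Take disjoint sets $O_j$ with
$|O_j|$ proportional to $1/d_j$ and sufficiently divisible. For $j\ne l$ with
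$a_{jl}\ne0$, cover $O_j\cup O_l$ by disjoint complete bipartite graphs, each
with $-a_{jl}$ vertices in $O_j$ and $-a_{lj}$ vertices in $O_l$. This is
possible because $d_ja_{jl}=d_la_{lj}$. In the Kac-Moody algebra of the
resulting simple graph, let $E_j,F_j,H_j$ be the sums of the Chevalley
generators over $O_j$. Then
\[
[E_j,F_l]=\delta_{jl}H_j,\qquad[H_j,E_l]=a_{jl}E_l,\qquad[H_j,F_l]=-a_{jl}F_l .
\]
The highest vector $\tilde v$ of the fundamental module of a vertex of $O_i$
satisfies $E_j\tilde v=0$ and $H_j\tilde v=\delta_{ij}\tilde v$. These relations
alone determine the coefficient of $\tilde v$ in $u(E,F)\tilde v$. So this
coefficient equals $\langle v_0,uv_0\rangle$, and it is nonnegative by the first
case.

\subsection{Proof of (a), (b) and (d)}

We have $e_{i_k}v_{k-1}=0$, because the weight of this vector would be conjugate
to $\Lambda_i$ plus a positive root. The $\mathfrak{sl}(2)$ relations then give
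$f_{i_k}v_k=0$ and
\begin{equation}\label{sl2}
e^{\ga e_{i_k}}v_k=\ga^{n_k}\,e^{f_{i_k}/\ga}\,v_{k-1}.
\end{equation}
Let $\mathfrak b$ be the positive Borel subalgebra. The Demazure module
$U(\mathfrak b)v_k$ contains $v_{k-1}$. It is stable under $f_{i_k}$, since
$\mathfrak b+\RR f_{i_k}$ is a subalgebra and $f_{i_k}v_k=0$. By induction,
$e^{\ga_mf_{i_m}}\cdots e^{\ga_1f_{i_1}}v_0\in U(\mathfrak b)v_m$. Comparing
weights and using contravariance, we obtain
\begin{equation}\label{dem}
\langle v_0,X_mf_j^nv_m\rangle=0\qquad(j\in I,\ n\ge1).
\end{equation}
Put $P_m=\langle v_0,X_mv_m\rangle$. Then (\ref{sl2}) and (\ref{dem}) give
$P_{m+1}=\ga_{m+1}^{n_{m+1}}P_m$. The numerators in (\ref{Y}) are polynomials,
and their coefficients are nonnegative by Section A.1. This proves (a).

A monomial $\prod_k\ga_k^{q_k}$ of $\langle f_iv_0,X_mv_m\rangle$ satisfies
$\sum_kq_k\al_{i_k}=\Lambda_i-\al_i-w_m^{-1}\Lambda_i$. For $P_m$ the same sum
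is $\Lambda_i-w_m^{-1}\Lambda_i$. This proves (b).

Let $j=i_{m+1}$ and $l\ne j$, so that $e_j$ commutes with $f_l$. By (\ref{sl2}),
\[
Y_i^{(m+1)}=\frac{\langle f_iv_0,X_me^{f_j/\ga_{m+1}}v_m\rangle}{P_m},\qquad
R_{il}^{(m+1)}=\frac{\langle f_iv_0,X_mf_le^{f_j/\ga_{m+1}}v_m\rangle}{P_m}.
\]
Expand the exponentials. All terms are nonnegative by Section A.1. Keeping the
first two terms in the first formula and the first term in the second gives (d).

\subsection{Proof of (c)}

Use $[e^{\ga e_j},f_j]=e^{\ga e_j}(\ga h_j+\ga^2e_j)$ to move $f_j$ through
$X_m$. At a position $k$ with $i_k=j$, the term $\ga_k^2e_j$ acts as
$\ga_kD_k$. The element $h_j$ acts on the vector to its right as
$\nu+\sum_{l>k}a_{ji_l}D_l$, where $\nu=(w_m^{-1}\Lambda_i)(h_j)$. Therefore,
for any fixed vector $v$,
\[
\langle v,X_mf_jv_m\rangle-\langle e_jv,X_mv_m\rangle
=\sum_{k:\,i_k=j}\ga_k(L_k+\nu)\,\langle v,X_mv_m\rangle .
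\]
For $v=v_0$ the left side is zero by (\ref{dem}). For $v=f_iv_0$ it equals
$P_m(R_{ij}^{(m)}-\delta_{ij})$, while
$\langle v,X_mv_m\rangle=P_mY_i^{(m)}$. The Leibniz rule gives (c). \qed

\section{Appendix B}

Here we prove Theorem \ref{per}. For $0<\ka\le1$ let $\Phi$ be the wave function
with parameter $\ka\la$, and put $u_\ka(y,t)=\Phi(y+t\mathbf 1)$. The Toda
equation becomes
\begin{equation}\label{heat}
\ka\,\pr_tu_\ka=H_tu_\ka .
\end{equation}
Below, $t$ ranges over a bounded interval and the constants $C$ do not depend
on $\ka$. Norms and scalar products are those of $L^2(\mathfrak a)$.

\emph{Upper bound.} By (\ref{low}), $\Phi\le\EE\,e^{-z_i/G_0}$ for each $i$, and
this decays faster than any power of $z_i$. Each derivative of $\Phi$ at $\xi$
is at most a constant times $\Phi(\xi+\mathbf 1)$. So $u_\ka$ and its
derivatives decay faster than any exponential in $y$, which justifies the
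differentiations below. By (\ref{FK}), $u_\ka\le u_1$. Hence
$N(t):=\|u_\ka(\cdot,t)\|^2\le C$.

\emph{Lower bound.} In (\ref{FK}) we have
$\zeta(s)=\zeta^0(s)+\ka s\mathbf 1$, where $\zeta^0$ is a standard Brownian
motion in $\mathfrak a$. Fix a small $\epsilon>0$. Suppose that each orthonormal
coordinate of $\zeta^0(s)$ is at most $1+\epsilon\ka s$ in modulus for all $s$.
Then $\zeta_i(s)\ge\ka s/2-C$, and the integrals in (\ref{FK}) are at most
$C/\ka$. By Doob's formula \cite{Do} and the Jacobi transformation, the
probability of this event for one coordinate is
\[
\sum_{n\in\mathbb Z}(-1)^ne^{-2n^2\epsilon\ka}
=\sqrt{\frac{2\pi}{\epsilon\ka}}\,\sum_{n\ge0}e^{-\pi^2(2n+1)^2/(8\epsilon\ka)}
\ge e^{-C/\ka}.
\]
The coordinates are independent. So for $y$ in a compact set
\begin{equation}\label{lb}
u_\ka(y,t)\ge e^{-C/\ka},\qquad\text{and hence}\qquad N(t)\ge e^{-C/\ka}.
\end{equation}

\emph{Concavity.} By Proposition \ref{alg}(a), the integrand of (\ref{int}) is
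log-concave in $(\xi,\log\ga)$. Pr\'ekopa's theorem \cite{Pr} states that
integrating out some of the variables preserves log-concavity. So $\Phi_\ii$,
its limit $\Phi$, and $N(t)$ are log-concave.

\emph{The limit $\ka\to0$.} Put $\varphi_\ka=u_\ka/\sqrt N$ and
$\mathcal E=\langle\varphi_\ka,H_t\varphi_\ka\rangle$. By (\ref{heat}),
$\mathcal E=\frac\ka2(\log N)'$. Concavity gives $\mathcal E'\le0$ and
\[
\mathcal E(t)\le\frac\ka2\big(\log N(t)-\log N(t-1)\big)\le C .
\]
Since $\ka\,\pr_t\varphi_\ka=(H_t-\mathcal E)\varphi_\ka$, we also have
\[
\mathcal E'=\frac2\ka\,\|(H_t-\mathcal E)\varphi_\ka\|^2
-\langle\varphi_\ka,e^{-t}V\varphi_\ka\rangle .
\]
The last scalar product is at most $\mathcal E$. It follows that
\begin{equation}\label{var}
\|(H_t-\mathcal E)\varphi_\ka\|^2\le\ka\,\mathcal E/2\le C\ka .
\end{equation}

Fix $t$. As $\mathcal E\le C$ and $H_t$ has compact resolvent, the family
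$\varphi_\ka$ is relatively compact in $L^2(\mathfrak a)$. By (\ref{var}), every
limit point as $\ka\to0$ is a nonnegative eigenfunction of norm one. It is not
orthogonal to $\psi_t$, so it equals $\psi_t$. Thus $\varphi_\ka\to\psi_t$ in
$L^2$, and every sequence $\ka\to0$ has a subsequence along which the
convergence holds almost everywhere. Concave functions that converge to a
finite limit on a dense set converge locally uniformly
\cite[Theorem 10.8]{Ro}. Applying this to $\log\varphi_\ka$, we conclude that
\[
u_\ka(y,t)/u_\ka(0,t)\to\psi_t(y)/\psi_t(0)
\]
locally uniformly in $y$.

\emph{Finite integrals.} For the parameter $\ka\la$ with small $\ka$, both $a$
and $\la^*$ in Theorem \ref{main} are comparable to $\ka$. So (\ref{rate}) gives
\[
|\Phi_m(y+t\mathbf 1)-u_{\ka_m}(y,t)|\le C\ka_m^{-2}\exp(-\ka_m^2\log m/C).
\]
Since $\ka_m^3\log m\to\infty$, this is negligible compared with the lower bound
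(\ref{lb}). The theorem follows. \qed

\end{document}
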